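\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbf{R}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Massive Vector Mesons and the Number of Higgs Particles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Selfinteracting massive vector mesons are known to need at least one
additional physical scalar in a consistent renormalizable theory. We show
that the number of these scalars must grow linearly with the number of vector
mesons. In a purely massive model, $M_s$ selfinteracting vector mesons require
at least $M_s/49$ scalar particles, for every Lie algebra, all mass ratios and
all couplings. This is optimal up to the constant. For the Lie algebras
$su(n)$, $n\geq 9$, and $so(n)$, $n\geq 18$, we find the exact minimum, which
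is $(n-1)^2$ and $n(n-1)/2$ respectively, and for $sp(n)$ we find it to
leading order. The Lie structure alone forces only of the order of
$\sqrt{M_s}$ scalars. The linear growth comes from the renormalizability of
the scalar selfcouplings together with the positivity of the scalar masses.
\end{abstract}

\section{Introduction}

If one starts from particles instead of a classical gauge principle, the
Higgs boson is a consequence of consistency. D\"utsch and Schroer \cite{DS}
worked this out in causal perturbation theory for models in which all fields
are massive. They considered three selfinteracting vector mesons and at most
one physical scalar. They found that the scalar cannot be omitted, and that
the couplings are those of the $SU(2)$ Higgs-Kibble model.

The present article asks what becomes of ``at least one scalar'' when there
are more vector mesons. Let $M_s$ be the number of selfinteracting massive
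vector mesons and $N$ the number of massive real scalars. We prove that always
\begin{equation}
N\geq M_s/49 . \label{main}
\end{equation}
Copies of the $SU(2)$ model have $N=M_s/3$, so only the constant can be
improved. For a simple Lie algebra of large rank we obtain a sharp answer:
asymptotically one scalar is needed for \textit{each} vector meson.

Let us recall what is known. That good high energy behaviour leads to a
spontaneously broken gauge theory goes back to Llewellyn Smith \cite{LS} and
to Cornwall, Levin and Tiktopoulos \cite{CLT}. In the causal approach the
couplings were derived from perturbative gauge invariance by Aste, D\"utsch
and Scharf \cite{ADS,Sch} and, for a general field content, by Grigore
\cite{Gr}. There is now a ghostfree derivation of the Higgs potential
\cite{MRS}, and there are general on-shell treatments by Liu and Yin
\cite{LY}, Trott \cite{Tr}, and Jeong, Ko and Zheng \cite{JKZ}. The last
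paper lists all conditions on the couplings and shows that finitely many
vector mesons cannot satisfy them without scalars. These works give the
equations which a model has to solve. We take the equations from them and ask
for which $N$ a solution exists.

On this question the best general statement known to us is that $N$ is at
least the rank of the semisimple part of the Lie algebra. It follows from a
theorem on compact transformation groups \cite{Br,GP}, and gives a bound of
order $\sqrt{M_s}$. For $su(n)$ it gives $n-1$, where we shall find
$(n-1)^2$. In the special case of equal vector masses, the vacuum orbit is an
isometric immersion of a group with bi-invariant metric, and the stronger
codimension estimates of Agaoka and Kaneda \cite{AK} apply. For arbitrary
masses the geometry of the orbit alone cannot give more than the order
$\sqrt{M_s}$ (see section 6). The breaking of $SU(n)$ by $n-1$ fundamental
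multiplets is commonly used as the minimal choice \cite{GLM}. Our result
proves that no other representation and no other renormalizable potential does
better.

The main tool extends an observation of Li \cite{Li}: at a stationary point of
a quartic potential, a single tensor with two indices has only few distinct
eigenvalues. We allow the tensor to be coupled arbitrarily to any number of
vectors and singlets, and show that a complete breaking then needs a number of
vectors proportional to the size of the tensor.

In section 2 we specify the models and state the results. Section 3 contains
the lemma on tensors with two indices. It is applied to simple Lie algebras in
section 4 and to arbitrary ones in section 5. In section 6 we show that the
hypotheses are needed and say what remains open. Some dimension formulas are
collected in the appendix.

\section{Consistent models of massive vector and scalar fields}

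We consider $M$ real vector fields $A_a$ with masses $m_a>0$ and $N$ physical
real scalar fields $H_p$ with masses $\mu_p>0$. To each $A_a$ belongs an
unphysical scalar partner $\phi_a$. We collect the scalars in a vector
$z=(\phi,H)$ of the Euclidean space $\R^{M+N}$. A model is called
\textit{consistent} if its couplings have the following structure.

(A) \textit{Lie algebra}: The trilinear vector couplings $f_{abc}$ are totally
antisymmetric and satisfy the Jacobi identity. They define a Lie algebra $\g$
of compact type.

(B) \textit{Action on the scalars}: The couplings between vectors and scalars
are the minimal couplings for an action of $\g$ on $\R^{M+N}$ by vector fields
\[
X_\xi(z)=T(\xi)z+b(\xi),\qquad b(\xi)=(m_1\xi_1,\dots,m_M\xi_M,0,\dots,0),
\]
with antisymmetric matrices $T(\xi)$.

(C) \textit{Potential}: The masses and selfcouplings of the scalars form a
polynomial $U$ of degree $\leq 4$ which is annihilated by all $X_\xi$, and
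\[
U(z)=\tfrac12\sum_p\mu_p^2H_p^2+O(|z|^3).
\]

These are the known consequences of perturbative consistency, and we do not
rederive them. The theorem of \cite{CLT} (see also \cite{JKZ}) concerns
Lagrangians of finitely many massive vector fields, scalars and spinors with
terms of dimension $\leq 4$. It states that the $n$-particle tree amplitudes
are $O(E^{4-n})$ at high energy $E$ and fixed angles if and only if the model
is, up to a point transformation, a spontaneously broken gauge theory,
possibly with additional mass terms for the vector fields in the centre of the
Lie algebra. If one writes these mass terms with St\"uckelberg fields and
takes the vacuum as origin, one obtains (A)--(C).\footnote{In the causal
approach the same relations appear as the conditions for the absence of tree
anomalies up to third order \cite{Gr}. In \cite{DS} they are obtained for
$M=3$, $N=1$ from the requirement that the $S$-matrix preserve the kernel of
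the BRS charge.} Spinor fields may be present; they play no role below.

The vector mesons in the centre of $\g$ have no selfinteraction and need no
Higgs particle, as massive QED shows. The number of \textit{selfinteracting}
vector mesons is $M_s=\dim[\g,\g]$.

\medskip
\textbf{Theorem 1:} Every consistent model satisfies $M_s\leq 49N$. For every
$N$ there is a consistent model with $M_s=3N$.

\medskip
\textbf{Theorem 2:} Let $N(\g)$ be the smallest $N$ among the consistent
models with Lie algebra $\g$. Then
\begin{align*}
N(su(n))&=(n-1)^2 &&(n\geq 9),\\
N(so(n))&=n(n-1)/2 &&(n\geq 18),\\
2n^2-3n-2\leq N(sp(n))&\leq 2n^2-n &&(n\geq 5).
\end{align*}
In particular $N(\g)/\dim\g\to 1$ for simple $\g$ as $\dim\g\to\infty$.

\medskip
Here $sp(n)$ is the compact symplectic algebra of rank $n$. As a first step we
remove the St\"uckelberg fields.

\medskip
\textbf{Lemma 1:} To every consistent model belong a compact connected group
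$K$ with Lie algebra $\kk$, an orthogonal representation $V$, a point $x\in V$
and a $K$-invariant polynomial $U$ on $V$ of degree $\leq 4$, such that

(a) the stabilizer of $x$ in $\kk$ is zero, and $N=\dim V-\dim K$;

(b) $U'(x)=0$, and $U''(x)$ is positive semidefinite with kernel $\kk x$;

(c) $[\kk,\kk]\cong[\g,\g]$, and $\kk\cong\g$ if $\g$ is semisimple.

\smallskip
\textit{Proof:} Let $V_0$ be the common kernel of the $T(\xi)$. The Casimir
operator is invertible on $V_0^\perp$, so the component of the cocycle $b$ in
$V_0^\perp$ is a coboundary. After a shift of the origin we therefore have
$X_\xi(z)=T(\xi)z+b_0(\xi)$ with $b_0(\xi)\in V_0$, and $b_0$ vanishes on
$[\g,\g]$. The two terms are commuting vector fields. On polynomials of degree
$\leq4$ the first acts semisimply and the second nilpotently, so each of them
annihilates $U$.

Hence $U$ is a function on $V=b_0(\g)^\perp$. Let $x$ be the projection of the
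vacuum to $V$. Then $U''(x)$ is positive semidefinite of rank $N$ with kernel
$T(\g)x$, and $T(\xi)x\neq0$ for $0\neq\xi\in[\g,\g]$.

Let $K'$ be the closure in $SO(V)$ of the group generated by $\exp T(\g)$. Its
Lie algebra $\kk'$ is the sum of $T([\g,\g])$ and a centre. Since $K'$
preserves $U$, the space $\kk'x$ lies in the kernel of $U''(x)$ and so equals
it. The stabilizer $\mathfrak h\subset\kk'$ of $x$ meets $T([\g,\g])$ in zero.
Choose a central subtorus whose Lie algebra is a complement of
$\mathfrak h\oplus T([\g,\g])$ in $\kk'$. The group $K$ generated by this
torus and by $\exp T([\g,\g])$ has the stated properties. $\quad\square$

\medskip
Conversely, data with (a) and (b) define a consistent model with $\g=\kk$ by
minimal coupling. From now on we work with $(K,V,x,U)$. The positivity of the
masses will be used in the form
\begin{equation}
U''(x)(\Xi,\Xi)=0\quad\Longrightarrow\quad\Xi\in\kk x. \label{null}
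\end{equation}

The next lemma is the known rank bound \cite{Br,GP}. We include the short
argument.

\medskip
\textbf{Lemma 2:} $\operatorname{rank}K\leq N$.

\smallskip
\textit{Proof:} Let a compact group $L$ act orthogonally on $Y$, with
principal stabilizer $L_0$ and principal orbits of codimension $c$. We show
$c\geq\operatorname{rank}L-\operatorname{rank}L_0$ by induction on $\dim Y$.
The case $Y=0$ is trivial. Otherwise take $y\neq0$ in a real weight space of a
maximal torus, so that its stabilizer $L_y$ has rank
$\geq\operatorname{rank}L-1$. Write the normal space of the orbit at $y$ as
$\R y\oplus Y'$. By the slice theorem, $L_y$ acts on $Y'$ with principal
stabilizer $L_0$ and principal orbits of codimension $c-1$. This completes the
induction. For $(K,V)$ the group $L_0$ is finite and $c=N$. $\quad\square$

\section{Renormalizability and tensors with two indices}

In this section ``classical algebra'' means one of the algebras in the
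following table. It acts on its standard representation $E=\F^n$, and we put
$\delta=\dim_\R\F$. Dimensions of representations are real dimensions unless
stated otherwise.
\[
\begin{array}{l|c|c|l}
 & \F & d & \text{two-index representations}\\ \hline
so(n),\ n\geq18 & \R & n(n-1) &
 \Lambda^2:\ \tfrac12n(n-1),\quad S^2_0:\ \tfrac12n(n+1)-1\\[2pt]
su(n),\ n\geq9 & \mathbf C & 2n(n-1) &
 \mathrm{ad}:\ n^2-1,\quad\Lambda^2:\ n^2-n,\quad S^2:\ n^2+n\\[2pt]
sp(n),\ n\geq5 & \mathbf H & 4n^2 &
 \mathrm{ad}:\ 2n^2+n,\quad\Lambda^2_0:\ 2n^2-n-1
\end{array}
\]
The number $d$ is the dimension of $n-1$ copies of $E$ for $so(n)$ and
$su(n)$, and of $n$ copies for $sp(n)$.

\medskip
\textbf{Lemma 3:} Let $\kk_1$ be a classical ideal of $\kk$.

(a) A non-trivial irreducible real representation of $\kk_1$ of dimension $<d$
is $E$ or a two-index representation.

(b) If $V$ contains under $\kk_1$ only singlets and copies of $E$, then these
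copies have total dimension $\geq d$.

\smallskip
\textit{Proof:} Part (a) follows from Weyl's dimension formula, see the
appendix. In (b), with fewer copies an algebra $so(2)$, $su(2)$ or $sp(1)$
would act on the orthogonal complement in $E$ of the components of $x$, and it
would fix $x$. $\quad\square$

\medskip
For two classical algebras with the same $\F$, the \textit{bifundamental}
representation is the space of $\F$-linear maps $E_2\to E_1$. Its dimension is
$\delta n_1n_2$.\footnote{For $\F=\mathbf C$ there are two such
representations. They are exchanged by reversing the complex structure of
$E_2$, and we need not distinguish them.}

\medskip
\textbf{Lemma 4:}

(a) Suppose that under a classical ideal $\kk_1$ the space $V$ consists of one
two-index representation $W$, of $\nu$ copies of $E$ and of singlets. Then
$n\leq4\nu+2$.

(b) Suppose that under the sum $\kk_1\oplus\kk_2$ of two classical ideals $V$
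consists of one bifundamental representation $W$, of $\nu_1$ copies of $E_1$,
of $\nu_2$ copies of $E_2$ and of singlets. Then $n_1\leq2(\nu_1+\nu_2)+2$.

(c) If $\kk=\kk_1$ in (a), then $n\leq2\nu+\kappa$. Here $\kappa=0$ for
$sp(n)$, $\kappa=2$ for $S_0^2$ of $so(n)$ and $S^2$ of $su(n)$, and
$\kappa=1$ otherwise.

\smallskip
\textit{Proof:} In case (b) put $E=E_1\oplus E_2$. We realize $W$ as a space
of real-linear operators $\Psi$ on $E$, on which the classical ideals act by
commutators. Adjoints and traces refer to the real Euclidean structure of $E$.
The operators are

- $\F$-linear and anti-Hermitian for $\Lambda^2$ of $so(n)$ and ad of $sp(n)$;

- $\F$-linear, Hermitian and traceless for $S^2_0$ of $so(n)$, ad of $su(n)$
and $\Lambda^2_0$ of $sp(n)$ (we call this the \textit{traceless case});

- antilinear with $\Psi^*=\pm\Psi$ for $S^2$ and $\Lambda^2$ of $su(n)$;

- $\F$-linear and Hermitian, mapping $E_1$ to $E_2$ and $E_2$ to $E_1$, in
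case (b).

\noindent
The space $W$ is an isotypic component, so it is $K$-invariant. Its commutant
is $\R$ or $\mathbf C$. The other ideals of $\kk$ therefore act on it at most
by phases, and these are also commutators, with an imaginary multiple of the
identity of $E$ or $E_1$.

Let $\Phi$ be the component of $x$ in $W$. If $\Xi\in W$ lies in $\kk x$, it
has the form $[\eta,\Phi]$. So (\ref{null}) gives, for $\Xi\in W$,
\begin{equation}
U''(x)(\Xi,\Xi)=0\quad\Longrightarrow\quad
\tr\Theta\Xi=0\ \text{ for all $\Theta$ commuting with $\Phi$.} \label{null2}
\end{equation}

Let $S\subset E$ be the $\F$-span of the components of $x$ in the standard
representations, $P$ the orthogonal projector on $S$, and $P^\perp=1-P$. Put
\[
Z_l=(S+\Phi S+\dots+\Phi^{l-1}S)^\perp
   =\{w\mid P\Phi^jw=0\text{ for }0\leq j<l\},\qquad Z=Z_4 .
\]
These are $\F$-subspaces, and their dimensions are counted over $\F$. In case
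(b) they are compatible with the splitting $E_1\oplus E_2$. Finally let
$W_\perp=\{\Xi\in W\mid\Xi=P^\perp\Xi P^\perp\}$.

\smallskip
\textit{Step 1: The vacuum equation.} Keep all fields except $\Psi\in W$ at
their values in $x$. By the first fundamental theorem of invariant theory
\cite{We}, $U$ is built from contractions of indices. An invariant containing
an $\epsilon$-tensor of $so(n)$ or $su(n)$ has degree $\geq n/2>4$ and does
not occur. There remain the traces $\tr\Psi^j$ and the chains
$\langle v,\Psi^jv'\rangle$ between two vectors. Since $\tr\Psi=0$ and
$\deg U\leq4$, we obtain
\begin{equation}
U=\mathrm{const}+c_2\tr\Psi^2+c_3\tr\Psi^3+c_4\tr\Psi^4+c\,(\tr\Psi^2)^2
  +\tr A\Psi+\tr B\Psi^2, \label{U}
\end{equation}
with real coefficients and with $A=PAP$, $B=PBP$. We may take $A$ of the same
type as $\Psi$, apart from the trace condition. We may take $B$ to be
$\F$-linear and Hermitian, and block diagonal in case (b). Outside the
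traceless case $\tr\Psi^3$ vanishes and we set $c_3=0$. The equation $U'(x)=0$
then implies
\begin{equation}
p(\Phi)+A+B\Phi+\Phi B=0, \label{vac}
\end{equation}
where
\[
p(t)=4c_4t^3+3c_3t^2+(2c_2+4c\tr\Phi^2)\,t+c_1 .
\]
The constant $c_1$ is the Lagrange multiplier of the trace condition, and is
zero outside the traceless case. For $\Xi\in W_\perp$ we have $B\Xi=0$. If in
addition $p=0$, or $\Xi$ commutes with $\Phi$, then (\ref{U}) gives
\begin{equation}
U''(x)(\Xi,\Xi)=\tr p'(\Phi)\Xi^2+8c\,(\tr\Phi\Xi)^2. \label{hess}
\end{equation}

\smallskip
\textit{Step 2: There is a real polynomial $q\neq0$ of degree $\leq3$, odd
outside the traceless case, with $q(\Phi)Z=0$.} If $p\neq0$ we take $q=p$.
Indeed the last three terms of (\ref{vac}) vanish on $Z_2$, so
\begin{equation}
p(\Phi)Z_2=0. \label{pZ}
\end{equation}
Let $p=0$. By (\ref{hess}) and (\ref{null2}), every $\Xi\in W_\perp$ with
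$\tr\Phi\Xi=0$ satisfies $\tr\Phi^3\Xi=0$. Hence there are real numbers
$\alpha,\beta$, with $\beta=0$ outside the traceless case, such that
$P^\perp q(\Phi)P^\perp=0$ for $q(t)=t^3-\alpha t-\beta$. For $w\in Z$ both
$w$ and $q(\Phi)w$ lie in $S^\perp$, so $q(\Phi)w=0$.

It follows that for $w\in Z$ every $\Phi^jw$ is a real linear combination of
$w$, $\Phi w$ and $\Phi^2w$. Thus $Z$ is invariant under $\Phi$, and so is
$Z^\perp$ because $\Phi^*=\pm\Phi$.

\smallskip
\textit{Step 3: $\dim Z\leq\kappa$ in case (a), and $\dim(Z\cap E_1)\leq2$ in
case (b).} An element of the classical ideals which vanishes on $Z^\perp$ and
commutes with $\Phi|_Z$ fixes $x$. It must therefore be zero. We apply this to
the normal form of $\Phi|_Z$.

- For $sp(n)$, an eigenvector of $\Phi$ in $Z$ would leave a $u(1)$ unbroken.
So $Z=0$.

- For $\Lambda^2$ of $so(n)$, and for ad and $\Lambda^2$ of $su(n)$, a space
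$Z$ of dimension $\geq2$ contains an invariant plane on which $so(2)$, $u(1)$
and $su(2)$, respectively, commute with $\Phi$. So $\dim Z\leq1$.

- For $S^2$ of $su(n)$, $Z$ has an orthonormal basis with
$\Phi e_j=\lambda_je_j$ and $\lambda_j\geq0$. Two equal $\lambda_j$ would
leave an $so(2)$ unbroken. The odd polynomial $q$ has at most two non-negative
roots, so $\dim Z\leq2$.

- In case (b), $\Phi|_Z$ has for the same reason at most one non-zero singular
value. This value is simple, and the kernel in $Z\cap E_1$ has dimension
$\leq1$, since otherwise an $so(2)$ would be unbroken.

- For $S^2_0$ of $so(n)$, the eigenvalues $\lambda_j$ of $\Phi|_Z$ are
distinct roots of $q$. Suppose there are three. Let $\Xi$ vanish on $Z^\perp$
and have the eigenvalue $1/q'(\lambda_j)$ on the $j$-th eigenvector. For a
cubic with simple roots,
\[
\sum_j\frac1{q'(\lambda_j)}=\sum_j\frac{\lambda_j}{q'(\lambda_j)}=0 .
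\]
So $\Xi\in W_\perp$, and the right side of (\ref{hess}) vanishes both for
$p=q$ and for $p=0$. Now (\ref{null2}) with $\Theta=\Xi$ gives $\tr\Xi^2=0$,
which is false. So $\dim Z\leq2$.

In case (a) we have $\dim Z^\perp\leq4\nu$. In case (b) we have
$\dim(Z^\perp\cap E_1)\leq2(\nu_1+\nu_2)$, because $\Phi$ exchanges $E_1$ and
$E_2$. This proves (a) and (b).

\smallskip
\textit{Step 4: Proof of (c).} Since $\dim Z_2^\perp\leq2\nu$, it suffices to
show that $Z_2=Z$ or $n\leq2\nu$. As $\kk=\kk_1$, a vector $\Xi\in W$ lies in
$\kk x$ only if
\begin{equation}
\Xi=[\eta,\Phi]\quad\text{with}\quad\eta\in\kk,\quad\eta P=P\eta=0.
\label{gauge}
\end{equation}

First let $p=0$. Every $\Xi\in W_\perp$ with $\tr\Phi\Xi=0$ has the form
(\ref{gauge}). From $0=\Xi P=\eta\Phi P$ we see that $\eta$ vanishes on
$Z_2^\perp$. Therefore $\dim W_\perp-1$ is at most the dimension of the
algebra $so$, $su$ or $sp$ of $Z_2$. Put $m=\dim Z_1$. If $m\leq2$, then
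$n\leq\nu+2$, and so $n\leq2\nu$. If $m\geq3$, then $\dim W_\perp$ exceeds the
dimension of the algebra of $\F^{m-1}$ by
\[
m-1,\quad 2m-2;\qquad 2m-1,\quad m,\quad 3m;\qquad 4m-1,\quad 2m-2
\]
for the seven representations in the order of the table. All these numbers are
$\geq2$, so $Z_2=Z_1$. Then $S$ is $\Phi$-invariant and $Z_2=Z$.

Now let $p\neq0$, $w\in Z_2$ and $z_j=P\Phi^jw$, so that $z_0=z_1=0$. We have
to show $z_2=z_3=0$. If $\deg p\leq2$ this follows from (\ref{pZ}). If
$\deg p=3$, (\ref{pZ}) shows that $z_3$ is a real multiple of $z_2$, and only
$z_2=0$ remains to be proved. Let $S_0\subset S$ be the sum of the ranges of
$A$ and $B$. It is an $\F$-subspace, and there are two cases.

(i) $S_0=S$. We apply (\ref{vac}) to $\Phi^jw$, which is annihilated by
$p(\Phi)$, and get
\[
Az_j+Bz_{j+1}+\Phi Bz_j=0 .
\]
For $j=1$ this gives $Bz_2=0$, hence $Bz_3=0$. For $j=2$ it then gives
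$Az_2=0$. So $z_2\in S$ is orthogonal to $S_0=S$ and vanishes.

(ii) There is a unit vector $s\in S$ orthogonal to $S_0$. Let
$\langle\cdot,\cdot\rangle$ be the $\F$-valued scalar product, linear in the
second argument, with scalars acting from the right. For $y\in S^\perp$ put
\[
\xi=y\langle s,\cdot\rangle-s\langle y,\cdot\rangle\in\kk .
\]
Its products with $A$ and $B$ vanish, so (\ref{U}) is constant along
$\Psi=e^{t\xi}\Phi e^{-t\xi}$. Since $U'(x)=0$, the vector $[\xi,\Phi]\in W$
is a null vector of $U''(x)$, and it has the form (\ref{gauge}). Then
$[\xi,\Phi^2]=[\eta,\Phi^2]$, and hence $P[\xi,\Phi^2]P=0$. Applied to $s$
this reads
\begin{equation}
P\Phi^2y=-s\langle y,\Phi^2s\rangle . \label{last}
\end{equation}
Take the scalar product with $s$. Since $\Phi^2$ is $\F$-linear and Hermitian,
we find $\operatorname{Re}\langle y,\Phi^2s\rangle=0$. This holds for all $y$
in the $\F$-subspace $S^\perp$, so $\langle y,\Phi^2s\rangle=0$. Now
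(\ref{last}) with $y=w$ gives $z_2=0$. $\quad\square$

\section{Determination of the minimal field content for simple Lie algebras}

\textit{Proof of Theorem 2:} We begin with the upper bounds. Let $V$ be the
space of $n\times\nu$ matrices $v$ over $\F$, with $\nu=n-1$ for $so(n)$ and
$su(n)$, and $\nu=n$ for $sp(n)$. Take
\[
U(v)=\tr(v^*v-1)^2 .
\]
The minima are the orthonormal $\nu$-frames, and $SO(n)$, $SU(n)$ or $Sp(n)$
acts simply transitively on them. At a frame the differential of
$v\mapsto v^*v$ maps onto the Hermitian matrices. So the kernel of $U''$ is
exactly the tangent space of the orbit. This is a consistent model with
$\dim V=d$. Its number of scalars is $n(n-1)/2$, $(n-1)^2$ and $2n^2-n$,
respectively.

For the lower bounds we must show $\dim V\geq d$ for $so(n)$ and $su(n)$, and
$\dim V\geq4n^2-2n-2$ for $sp(n)$. By Lemma 3 this holds if $V$ contains a
non-trivial irreducible representation which is neither standard nor
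two-index. It also holds if $V$ contains only standard representations and
singlets. By the table it holds if $V$ contains two two-index representations.

In the remaining case Lemma 4(c) gives
$\dim V\geq\dim W+\delta n(n-\kappa)/2$. The right side has the following
values:
\[
\begin{array}{llll}
so(n): & \Lambda^2:\ n^2-n, & S_0^2:\ n^2-\tfrac n2-1; & \\[2pt]
su(n): & \mathrm{ad}:\ 2n^2-n-1, & \Lambda^2:\ 2n^2-2n, & S^2:\ 2n^2-n;\\[2pt]
sp(n): & \mathrm{ad}:\ 4n^2+n, & \Lambda^2_0:\ 4n^2-n-1. &
\end{array}
\]
Each is at least the required number. $\quad\square$

\section{The linear bound for arbitrary Lie algebras}

Theorem 2 cannot simply be summed over the simple ideals, because one
multiplet may give mass to the vector mesons of several of them. For example,
a real $n\times n$ matrix breaks $so(n)\oplus so(n)$ completely and leaves
only $n$ scalars. We shall divide the dimension of each multiplet among the
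ideals which act on it. The only multiplets which are too small for this
purpose are those treated in Lemma 4.

Let $\kk_i$ be the simple ideals of $\kk$. We denote by $r_i$ the rank of
$\kk_i$ and by $\Delta_i=\dim\kk_i-r_i$ the number of its roots, and we put
\[
a_i=\sqrt{2\Delta_i}.
\]
We call $\kk_i$ \textit{large} if $a_i>22$. The large algebras are $so(n)$
with $n\geq24$, $su(n)$ with $n\geq17$ and $sp(n)$ with $n\geq12$. For them
the table and Lemma 3(a) give
\begin{equation}
a_i^2\leq d_i\leq\delta_in_i^2,\qquad
\dim R\geq\tfrac{10}{21}\,a_i^2, \label{large}
\end{equation}
where $R$ is any non-trivial irreducible real representation other than $E_i$.
(The worst case is $\Lambda^2_0$ of $sp(12)$, with $275/576>10/21$.) The
algebras with $a_i<30$ are $so(n)$ with $n\leq30$, $su(n)$ with $n\leq21$,
$sp(n)$ with $n\leq14$, and the exceptional ones. Their Coxeter numbers
$\Delta_i/r_i$ are at most $30$:
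\begin{equation}
a_i<30\quad\Longrightarrow\quad\Delta_i\leq30\,r_i. \label{small}
\end{equation}

We fix a decomposition of $V$ into irreducible real representations of $K$,
called \textit{multiplets}, and a total order of the simple ideals along which
$a_i$ does not decrease. We consider only multiplets on which some large ideal
acts non-trivially. The \textit{head} of such a multiplet $W$ is the last
simple ideal acting non-trivially on it; it is large. The other simple ideals
acting non-trivially on $W$ are its \textit{partners}. Let $\sigma(W)$ be the
sum of $a_j^2$ over the partners. We call $W$ \textit{tight} if
$\sigma(W)>\frac34\dim W$.

\medskip
\textbf{Lemma 5:} We always have $\sigma(W)\leq\dim W$. If $W$ is tight with
head $\kk_i$, then it has exactly one partner $\kk_j$, and
\[
\dim W\geq a_ia_j,\qquad a_j>\tfrac34a_i .
\]
Moreover a tight $W$ consists under $\kk_i$ of copies of $E_i$, and it is
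bifundamental if $\kk_j$ is large.

\smallskip
\textit{Proof:} Number the head and the partners so that
$a_1\geq\dots\geq a_l$. The case $l=1$ is trivial. The complexification of $W$
is $R$ or $R\oplus\bar R$, where $R$ is a tensor product of a character of the
centre and of irreducible representations $R_j$ of complex dimension
$D_j\geq2$.

If $R_j$ is self-conjugate, it embeds $\kk_j$ in an orthogonal or symplectic
algebra with at most $D_j^2/4$ positive roots, so $D_j\geq a_j$. In any case
it embeds $\kk_j$ in $su(D_j)$, so $\sqrt2D_j\geq a_j$. (A semisimple
subalgebra cannot have more positive roots than the ambient algebra, as one
sees by comparing Borel subalgebras.) If $R_1$ or $R_2$ is not self-conjugate,
then $\dim W=2\prod D_j$. In all cases, therefore,
\[
\dim W\geq a_1a_2\,D_3\cdots D_l .
\]
For $l\geq3$ this gives
\[
\frac{\sigma(W)}{\dim W}\leq\frac{a_2^2+(l-2)a_3^2}{2^{l-3}a_1a_2D_3}
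\leq\frac12+\frac{\sqrt2}{a_1}<\frac34 .
\]
For $l=2$ it gives $\sigma(W)=a_2^2\leq\dim W$. If $W$ is tight, then
$a_1a_2\leq\dim W<\frac43a_2^2$. Hence $a_2>\frac34a_1$ and
\begin{equation}
\dim W<\tfrac43a_1a_2. \label{tight}
\end{equation}

Suppose that $\kk_j$ ($j=1$ or $2$) is large and that $R_j$ is neither the
standard representation nor its conjugate. By (\ref{large}) we have
$D_j\geq\frac5{21}a_j^2>5a_j$. Then $\dim W\geq D_1D_2>5a_1a_2/\sqrt2$,
contrary to (\ref{tight}).

Finally let both ideals be large. For the mixed pairs $(so,su)$, $(so,sp)$ and
$(su,sp)$ the dimension of $W$ is $2n_1n_2$, $4n_1n_2$ and $4n_1n_2$. This is
at least $\sqrt{2\delta_1\delta_2}\,n_1n_2\geq\sqrt2\,a_1a_2$, again contrary
to (\ref{tight}). For two algebras of the same series, $W$ consists of one or
two copies of a bifundamental representation, and (\ref{tight}) excludes two.
$\quad\square$

\medskip
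\textit{Proof of Theorem 1:} Let $V_1$ be the sum of the multiplets on which
some large ideal acts non-trivially. Let $I$ be the set of simple ideals which
act non-trivially on $V_1$. It contains all large ideals, by Lemma 1(a). For
$j\in I$ let $h_j$ be the total dimension of the multiplets in $V_1$ with head
$j$, and $e_j$ the number of multiplets in $V_1$ of which $j$ is a partner.
Put
\[
b_j=\tfrac59a_j^2\quad\text{if $j$ is large},\qquad
b_j=\tfrac12a_j^2\quad\text{otherwise}.
\]

We distribute the dimension of each multiplet $W\subset V_1$ as follows. Every
partner $j$ receives
\[
t_j=\frac1{e_j}\max\bigl(0,\;b_j-\tfrac49h_j\bigr),
\]
and the head receives the rest. Since $t_j\leq b_j$, Lemma 5 shows that the
head receives

- at least $\frac49\dim W$ in all cases,

- at least $\frac12\dim W$ if $W$ is tight and its partner is not large,

- at least $\frac7{12}\dim W$ if $W$ is not tight.

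\noindent
Let $y_i$ be the total amount received by $i\in I$. We claim that
\begin{equation}
y_i\geq\tfrac12a_i^2\ \text{ for all }i\in I,\qquad
y_i\geq\tfrac59a_i^2\ \text{ if }a_i\geq30. \label{claim}
\end{equation}
If $e_i>0$, then $y_i\geq e_it_i+\frac49h_i\geq b_i$, and the claim holds. Let
$e_i=0$. Then $i$ is large and is the head of every multiplet of $V$ on which
it acts non-trivially. We distinguish three cases.

\smallskip
(I) \textit{No multiplet with head $i$ is tight.} If
$h_i\geq\frac{20}{21}a_i^2$, then $y_i\geq\frac7{12}h_i\geq\frac59a_i^2$.

Otherwise $h_i<d_i$. By Lemma 3 and (\ref{large}), $V$ then consists under
$\kk_i$ of exactly one two-index representation $W$, of $\nu$ copies of $E_i$
and of singlets. The space $W$ is a multiplet without partners, because its
commutant is $\R$ or $\mathbf C$. Lemma 4(a) and $n_i\geq12$ show that the
copies of $E_i$ have dimension
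\[
\delta_in_i\nu\geq\tfrac14\delta_in_i(n_i-2)\geq\tfrac5{24}a_i^2 .
\]
Hence $y_i\geq(\frac{10}{21}+\frac7{12}\cdot\frac5{24})\,a_i^2>\frac59a_i^2$.

\smallskip
(II) \textit{Some tight multiplet $W$ with head $i$ has a large partner $j$.}
Put $\tau=a_j/a_i\in(\frac34,1]$. From $W$ the head receives at least
$\tau a_i^2-t_j$. This suffices if $t_j=0$. It also suffices if $e_j\geq2$,
because $\tau-\frac5{18}\tau^2\geq\frac{19}{32}>\frac59$.

So let $e_j=1$ and $t_j=\frac59a_j^2-\frac49h_j$. Then
\begin{equation}
y_i\geq(\tau-\tfrac59\tau^2)\,a_i^2+\tfrac49h'
   \geq\tfrac7{16}a_i^2+\tfrac49h',\qquad h'=h_i+h_j-\dim W. \label{yi}
\end{equation}
Since $j$ is large and $e_j=1$, it is the head of every other multiplet of $V$
on which it acts non-trivially. So $W$ is the only multiplet on which both $i$
and $j$ act non-trivially, and $h'$ is the total dimension of the other
multiplets on which one of them does.

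If these contain a non-trivial representation of $\kk_i$ or $\kk_j$ other than
the standard one, then (\ref{large}) gives
$h'\geq\frac{10}{21}a_j^2>\frac{15}{56}a_i^2$. If not, Lemma 4(b) applies,
because $W$ is bifundamental. With $n_i\geq n_j$ and $n_i\geq12$ it gives
\[
h'=\delta(n_i\nu_i+n_j\nu_j)\geq\tfrac12\delta n_j(n_i-2)
\geq\tfrac5{12}a_ia_j>\tfrac5{16}a_i^2>\tfrac{15}{56}a_i^2 .
\]
In both cases (\ref{yi}) yields
$y_i\geq(\frac7{16}+\frac5{42})\,a_i^2=\frac{187}{336}a_i^2>\frac59a_i^2$.

\smallskip
(III) \textit{There are tight multiplets with head $i$, but none has a large
partner.} Then $a_i<\frac43\cdot22<30$ and $y_i\geq\frac12h_i$. So we only
need $h_i\geq a_i^2$. If $\kk_i$ acts through standard representations and
singlets only, this follows from Lemma 3(b) and (\ref{large}). Otherwise a
further representation occurs besides the copies of $E_i$ in a tight
multiplet, and $h_i\geq(\frac34+\frac{10}{21})\,a_i^2>a_i^2$.

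\smallskip
This proves (\ref{claim}). Summing over $I$ and using $a_i^2=2\Delta_i$, we
obtain
\[
\dim V_1\geq\sum_{i\in I}\Delta_i+\frac19\sum_{a_i\geq30}\Delta_i .
\]
Let $x_1$ be the component of $x$ in $V_1$, and let
$r=\operatorname{rank}K$. Only the centre and the ideals in $I$ move $x_1$, so
$\dim\kk x_1\leq\sum_{i\in I}\Delta_i+r$. The projection maps $V/\kk x$ onto
$V_1/\kk x_1$. Therefore
\[
N\geq\dim V_1-\dim\kk x_1\geq\frac19\sum_{a_i\geq30}\Delta_i-r .
\]
With (\ref{small}) and Lemma 2 we arrive at
\[
M_s=\sum_i(\Delta_i+r_i)\leq9(N+r)+30r+r=9N+40r\leq49N .
\]

For the second statement let $SU(2)^N$ act on $N$ doublets $v_1,\dots,v_N$,
one for each factor. Take
$U=\sum_{ij}\lambda_{ij}(|v_i|^2-1)(|v_j|^2-1)$ with a positive definite
matrix $\lambda$. The minima form a single free orbit of codimension $N$, and
$U''$ has rank $N$ there. $\quad\square$

\section{Limitations and Perspectives}

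Neither the positivity of the scalar masses nor renormalizability can be
dropped. Let $SO(n)$ act on the traceless symmetric matrices, and let the
vacuum $\Phi$ have distinct eigenvalues. All $n(n-1)/2$ vector mesons are then
massive, and there are only $n-1$ physical scalars. With the quartic potential
$(\tr\Psi^2-\tr\Phi^2)^2$, however, $n-2$ of these scalars are massless. With
the potential
\[
\sum_{j=2}^n(\tr\Psi^j-\tr\Phi^j)^2
\]
all of them are massive, but the degree is $2n$. Hence (A) and (B) alone admit
$N<\sqrt{2M_s}$, and no argument which uses only these two conditions can give
(\ref{main}).

The theorems can also be read as statements about light particles. Suppose
that a renormalizable model gives mass to all its vector mesons, at a local
minimum of the potential, with fewer scalars than our bounds require. Then at
least one physical scalar is massless at tree level, whatever the couplings
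are. It may be a Goldstone boson, or an accidentally light scalar of the kind
studied in \cite{BFFH}. Radiative corrections may give it a mass; all masses
in this article are those of the free fields on which perturbation theory is
built.

Several questions remain open. The best constant $C$ in $M_s\leq CN$ lies
between $3$ and $49$. We know of no consistent model with $M_s>3N$, but we
have not proved that there is none. Most of our constant comes from the simple
ideals of small rank, which we estimated by Lemma 2 only. For the same reason
Theorem 2 leaves out the exceptional algebras and the classical ones of small
rank. For $sp(n)$ the gap of $2n+2$ is due to the representation
$\Lambda^2_0$. Finally, we have treated purely massive models, as in
\cite{DS}. In the presence of massless vector mesons a bound must also involve
their number, since the breaking of $so(n)$ to $so(n-1)$ needs only one
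scalar.

\section*{Appendix: Proof of Lemma 3(a)}

Let $\omega_j$ be the fundamental weights and $D(\lambda)$ the complex
dimension of the representation with highest weight $\lambda$. The
corresponding irreducible real representation has dimension $\geq D(\lambda)$,
and dimension $2D(\lambda)$ if $\lambda$ is not self-conjugate. By Weyl's
formula $D(\lambda)$ increases with each Dynkin label. So it suffices to
inspect the minimal weights which are neither standard nor two-index.

\smallskip
\textit{The case $su(n)$, $n\geq9$.} Among the weights built from
$\omega_1,\omega_2,\omega_{n-2},\omega_{n-1}$, the minimal ones are, up to
conjugation,
\[
\begin{array}{ll@{\qquad}ll}
\omega_1+\omega_2: & \frac13n(n^2-1), &
\omega_1+\omega_{n-2}: & \frac12n(n+1)(n-2),\\[3pt]
2\omega_2: & \frac1{12}n^2(n^2-1), &
\omega_2+\omega_{n-2}: & \frac14n^2(n+1)(n-3),\\[3pt]
3\omega_1: & \frac16n(n+1)(n+2), &
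2\omega_1+\omega_{n-1}: & \frac12n(n-1)(n+2).
\end{array}
\]
All these dimensions are $\geq2n(n-1)$. Now let $\lambda$ contain $\omega_j$
with $3\leq j\leq n-3$. If $\lambda$ is not self-conjugate, the real dimension
is at least $2\binom n3\geq2n(n-1)$. If it is self-conjugate, it contains
either $\omega_{n/2}$, with $n\geq10$ and $D=\binom n{n/2}$, or
$\omega_j+\omega_{n-j}$ with $3\leq j<n/2$ and
$D=\binom nj^2-\binom n{j-1}^2$. Both exceed $2n(n-1)$.

\smallskip
\textit{The case $so(n)$, $n\geq18$.} The weights $\omega_1+\omega_2$,
$2\omega_2$ and $3\omega_1$ have dimensions
\[
\tfrac13n(n^2-4),\qquad\tfrac1{12}n(n+1)(n+2)(n-3),\qquad
\tfrac16n(n-1)(n+4),
\]
and the fundamental tensors with $j\geq3$ have $D\geq\binom n3$. All are
$\geq n(n-1)$. The spinors have $D=2^{\lfloor(n-1)/2\rfloor}$, which is
$\geq n(n-1)$ for $n\geq19$. For $n=18$ the two half-spin representations are
conjugate to each other. A weight containing one of them either has real
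dimension $\geq512$, or contains their sum, for which $D=\binom{18}8$.

\smallskip
\textit{The case $sp(n)$, $n\geq5$.} The weights $\omega_1+\omega_2$,
$2\omega_2$ and $3\omega_1$ have dimensions
\[
\tfrac83n(n^2-1),\qquad\tfrac13n(n-1)(2n-1)(2n+3),\qquad\tbinom{2n+2}3,
\]
all $\geq4n^2$. The sequence
$D(\omega_j)=\frac{n+1-j}{n+1}\binom{2n+2}j$ is logarithmically concave, so
its minimum on $3\leq j\leq n$ is taken at an end point. The two end values
$\frac23n(n-2)(2n+1)$ and $\frac1{n+1}\binom{2n+2}n$ are $\geq4n^2$ for
$n\geq5$. $\quad\square$

\end{document}
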